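# m-Eternal Domination is EXPTIME-complete, even on graphs of bounded treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** In m-eternal domination, guards on a graph must answer an infinite sequence of attacks on vertices, and all guards may move in each round. Deciding whether $g$ guards suffice was known to be NP-hard and in EXPTIME. Membership in PSPACE and tractability for bounded treewidth were open. We prove that the problem is EXPTIME-complete, even on graphs of bounded treedepth that become disjoint unions of cacti after deleting a constant number of vertices. We also prove, with no complexity assumption, that the optimal running time on graphs of vertex integrity $k$ is $n^{2^{\Theta(k^2)}}$.

## 1. Introduction

Graphs are finite, simple and undirected. A *configuration* is a set of vertices, each holding one guard. We write $X\to X'$, and call this a *move*, if there is a bijection $\mu:X\to X'$ with $\mu(x)\in N[x]$ for all $x$.

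The defender chooses an initial configuration. In each round the attacker names a vertex, and the defender must move to a configuration containing it. A configuration is *winning* if the defender can answer forever from it. Every winning configuration is a dominating set.

The *m-eternal domination number* $\gamma_m^\infty(G)$, introduced by Goddard, Hedetniemi and Hedetniemi [8], is the least size of a winning configuration. Allowing several guards on a vertex gives the variant $\Gamma_m^\infty(G)\le\gamma_m^\infty(G)$. The problem **m-Eternal Domination** asks, given $G$ and $g$, whether $\gamma_m^\infty(G)\le g$.

The *treedepth* of $G$ is the least number of rounds needed to delete all vertices, when each round deletes one vertex from every component. It bounds pathwidth and treewidth from above. The *vertex integrity* of $G$ is the minimum, over $D\subseteq V(G)$, of $|D|$ plus the order of a largest component of $G-D$. A *cactus* is a connected graph in which every edge lies on at most one cycle.

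### Previous results

The problem is in EXPTIME. It is NP-hard even on split graphs [2] and on undirected path graphs [15]. It is polynomial on trees [10], interval graphs [16] and cacti [4]. To my knowledge, NP-hardness was the best lower bound, and no hardness was known for bounded treewidth. Two questions remained.

1. What is the exact complexity? In particular, is the problem in PSPACE? See Klostermeyer and Mynhardt [11, §9] and Blažej, Křišťan and Valla [3, 4].
2. Is there an efficient algorithm parameterized by treewidth [3, §5]?

Stronger lower bounds were known for other games. When only one guard may move, Virgile [18] proved EXPTIME-completeness if the initial configuration is prescribed or the graph is directed. The cop-and-robber guarding game is complete for exponential time [17]. The spy game is NP-hard on undirected graphs and PSPACE-hard on directed acyclic graphs [6].

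### New results

**Theorem 1.** There is a constant $d$ such that m-Eternal Domination is EXPTIME-complete on graphs $G$ of diameter at most $6$ with the following property: deleting at most $d$ vertices from $G$ leaves a disjoint union of cacti of treedepth at most $7$. The same holds for $\Gamma_m^\infty$.

These graphs have treedepth, and hence treewidth, at most $d+7$. So Theorem 1 answers both questions. The problem is not in PSPACE unless PSPACE = EXPTIME. Since P ≠ EXPTIME, it has no algorithm running in time $n^{f(\mathrm{tw})}$, for any function $f$.

**Theorem 2.**

(a) On $n$-vertex graphs of vertex integrity at most $k$, the number $\gamma_m^\infty$ can be computed in time $n^{2^{O(k^2)}}$.

(b) There is $\varepsilon>0$ such that, for every sufficiently large fixed $k$, no deterministic algorithm solves m-Eternal Domination on these graphs in time $O\big(n^{2^{\varepsilon k^2}}\big)$.

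In particular, the problem is unconditionally not fixed-parameter tractable in the vertex integrity.

### The idea and its sources

We start from the approach of Misra, Ordyniak, Paesani and Rychlicki [14] to Eternal Vertex Cover. They delete a small set $D$ and describe a configuration by a vector that counts the components of each type in each state. Local lower bounds force almost every component into a state with the minimum number of guards, and only boundedly many guards cross $D$ in a round. This gives them a fixed-parameter algorithm when components are *self-sufficient*, meaning that they can switch between minimum states without help from $D$.

We apply this description to domination, using components that are deliberately not self-sufficient. Our basic component is a 4-cycle whose single guard must sit on one of two opposite vertices. It can change state only by exchanging a guard with $D$. The entries of the configuration vector then become counters, and $D$ becomes a finite control that operates on them. Theorem 2(a) is the direct analogue of the configuration-vector algorithm of [14], and Theorem 2(b) shows that for domination it is optimal.

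Three other ideas have precedents. Identifying parts of a shallow forest by counting appears in the reconfiguration lower bound of Gima et al. [7]. Storing $k^2$ bits in the edges between a component and $D$ appears in Lampis and Mitsou [12]. Unconditional polynomial lower bounds for games go back to Adachi, Iwata and Kasai [1].

The only external theorems we use are the time hierarchy theorem [9] and the fact that every language in $\mathrm E=\mathrm{DTIME}(2^{O(n)})$ is accepted by an alternating Turing machine in linear space [5].

## 2. Request games

A *request system* consists of:

- a graph $H$;
- a partition $\mathcal P$ of $V(H)$ into *cells*;
- a family of nonempty subsets of $V(H)$, called *constraints*;
- an indexed family $\mathcal K$ of at least two subsets of $V(H)$, called *requests*.

A *position* is a set $S\subseteq V(H)$ that has exactly one vertex in each cell and meets every constraint. In the *request game*, the defender chooses an initial position. In each round the attacker names a request $K$, and the defender must make a move in $H$ to a position that meets $K$. Guards may pass between cells during a move. The defender wins if he can answer forever.

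### The graph $G$

Start with $H$ and add the following.

- A *hub* $h$, adjacent to all of $V(H)$ and to two new leaves.
- For each cell $P$, two new vertices with neighbourhood $P$.
- For each constraint $C$, one new vertex with neighbourhood $C$.
- For each request $K$, a *gadget* on six new vertices $y_K,a_K,b_K,c_K,s_K,t_K$. Omitting subscripts, their neighbourhoods are

$$
\begin{aligned}
N(y)&=\{a,b,c\}, & N(a)&=\{y,s\}, & N(b)&=\{y,t\}\cup K,\\
N(c)&=\{y,s,t\}, & N(s)&=\{a,c,h\}, & N(t)&=\{b,c,h\}.
\end{aligned}
$$

The two leaves and the vertices added for cells and constraints are *check vertices*. The vertices $a_K,b_K,c_K$ are *spokes*. Every vertex is within distance $3$ of $h$, so $G$ has diameter at most $6$. Put
$$g=|\mathcal P|+|\mathcal K|+2.$$

The hub lets one spare guard travel while the other guards make a move.

**Lemma 3 (relay).** Let $S\to S'$ be a move in $H$. Suppose that $w\notin S\cup\{h\}$ has a neighbour in $S'\cup\{h\}$, and that $w'\notin S'\cup\{h\}$ has a neighbour in $S\cup\{h\}$. Then $S\cup\{h,w\}\to S'\cup\{h,w'\}$ in $G$.

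*Proof.* Extend the bijection $\mu:S\to S'$ by $\mu(h)=h$. Choose a neighbour $v\in S'\cup\{h\}$ of $w$ and a neighbour $u'\in S\cup\{h\}$ of $w'$. Put $u=\mu^{-1}(v)$ and $v'=\mu(u')$. Modify $\mu$ by sending $w$ to $v$ and $u'$ to $w'$.

If $u=u'$, we are done. Otherwise $u$ needs a new target and $v'$ needs a new guard, and at most one of them is $h$. If one of them is $h$, they are adjacent, and we send $u$ to $v'$. If neither is, we send $u$ to $h$ and $h$ to $v'$. ∎

**Lemma 4.** If the defender wins the request game, then $\gamma_m^\infty(G)\le g$. Otherwise $\Gamma_m^\infty(G)>g$.

*Proof.* **First statement.** Call a configuration of $G$ *standard* if it has the form
$$S\cup\{h,w\}\cup\{z_K:K\in\mathcal K\},$$
where:

- $S$ is a winning position of the request game;
- the *spare* $w\notin S\cup\{h\}$ is a check vertex or a neighbour of $h$;
- $z_K=y_K$ for all $K$, except for at most one *open* gadget;
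- if gadget $K$ is open, then $(z_K,w)$ is $(a_K,t_K)$, $(b_K,s_K)$ or $(c_K,s_K)$, and in the last case $S$ meets $K$.

Standard configurations exist and consist of $g$ distinct vertices. We show that every attack on an unoccupied vertex $v$ can be answered by a move to a standard configuration.

If $v=y_K$, then gadget $K$ is open. Move the guard on $z_K$ to $y_K$ and do nothing else.

Otherwise define $S'$ and $w'$ as follows. If $v=c_K$, let $S'$ be a winning reply from $S$ to the request $K$. In all other cases let $S'=S$. Let $w'=t_K$ if $v=a_K$, let $w'=s_K$ if $v\in\{b_K,c_K\}$, and let $w'=v$ if $v$ is not a spoke.

Suppose first that $v$ is not a spoke of the open gadget. If a gadget is open, return its guard from the spoke to its vertex $y$. If $v$ is a spoke of gadget $K$, move the guard on $y_K$ to $v$. Move $S\cup\{h,w\}$ to $S'\cup\{h,w'\}$ by Lemma 3. The lemma applies because every check vertex and every neighbour of $h$ has a neighbour in $S''\cup\{h\}$, for every position $S''$.

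If $v$ is a spoke of the open gadget $K$, use the following table.

| Current pair | $v$ | Moves | New pair |
|---|---|---|---|
| $a,t$ | $b$ | $t\to b$, $a\to s$ | $b,s$ |
| $a,t$ | $c$ | $t\to c$, $a\to s$, and $S\to S'$ | $c,s$ |
| $b,s$ | $a$ | $s\to a$, $b\to t$ | $a,t$ |
| $c,s$ | $a$ | $s\to a$, $c\to t$ | $a,t$ |
| $b,s$ | $c$ | $s\to c$, and Lemma 3 from $b$ to $s$ | $c,s$ |
| $c,s$ | $b$ | $c\to s$, and Lemma 3 from $s$ to $b$ | $b,s$ |

Lemma 3 applies in the fifth row because $S'$ meets $K$, and in the sixth because $S$ meets $K$. In every case the new configuration is standard and contains $v$.

**Second statement.** Suppose $\Gamma_m^\infty(G)\le g$. We allow several guards per vertex. By adding idle guards, we may assume that there are exactly $g$.

Consider the following $g-1$ disjoint *regions*: each cell with its two check vertices, the hub with its two leaves, and each gadget. Every region contains a closed neighbourhood, so it holds a guard in every winning configuration.

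If a region holds exactly one guard, that guard is on the cell, on $h$, or on $y_K$, respectively. In the first two cases this is because it must dominate both check vertices. In the third case, $N[y_K]$, $N[a_K]$ and $N[c_K]$ lie inside the gadget and intersect only in $y_K$.

Define
$$X(S,K)=S\cup\{h,c_K,s_K\}\cup\{y_{K'}:K'\ne K\}.$$

*Claim.* Let $X$ be winning, with exactly one guard in gadget $K$. Every winning reply to an attack on $c_K$ is $X(S',K)$ for a position $S'$ that meets $K$. Moreover, the reply moves a guard from $h$ to $s_K$.

To see this, note that the guard on $y_K$ must move to $c_K$. No other guard can reach $y_K$ or $a_K$. Since $a_K$ must remain dominated, some guard moves to $s_K$, and it can only come from $h$.

Gadget $K$ now has at least two guards. By counting, it has exactly two, every other region has exactly one, and there are no further guards. So the new configuration is $X(S',K)$, where $S'$ has one vertex in each cell. All check vertices are dominated, so $S'$ is a position. The vertex $b_K$ is dominated, so $S'$ meets $K$. This proves the claim.

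Let $\mathcal W$ be the set of positions $S$ for which $X(S,K_0)$ is winning for some request $K_0$ that $S$ meets. There are at least two gadgets, so every winning configuration has a gadget with exactly one guard. By the claim, $\mathcal W$ is nonempty.

Take $S\in\mathcal W$ with witness $K_0$, and let $K$ be requested. If $K=K_0$, the defender stays at $S$. Otherwise apply the claim to $X(S,K_0)$. This gives a move to $X(S',K)$, where $S'\in\mathcal W$ meets $K$.

The only guards of $X(S,K_0)$ in $N[V(H)]$ are those on $S\cup\{h\}$, and the guard on $h$ goes to $s_K$. So $S'$ receives all its guards from $S$. Since $|S|=|S'|$, this gives a move $S\to S'$ in $H$. The defender therefore wins the request game by staying in $\mathcal W$. ∎

## 3. Bit machines

A *bit machine* has a memory and a program. The *memory* consists of finitely many bits, each with a *type*, and finitely many clauses, each with a *label*. A clause is a nonempty disjunction of literals "$x=\beta$", where $x$ is a bit and $\beta\in\{0,1\}$. A type may have no bits.

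The *program* is a finite set of lines with a start line $\ell_0$. Each line has one of four forms.

1. The attacker chooses the next line from $\ell',\ell''$.
2. The defender chooses the next line from $\ell',\ell''$.
3. $\mathrm{set}(\tau,\beta)$, then go to $\ell'$. The defender chooses a bit of type $\tau$ with value $1-\beta$ and changes it to $\beta$. He loses if there is none.
4. $\mathrm{assert}(\lambda)$, then go to $\ell'$. The defender loses unless all clauses labelled $\lambda$ are true.

We allow $\ell'=\ell''$, which gives a plain jump. The defender wins all infinite plays. The machine is *stable* if the winner from $\ell_0$ is the same for every initial assignment of the bits. Its *control size* is the number of lines plus the number of types.

The *memory graph* has a 4-cycle for each bit $x$, with two opposite vertices named $x^0$ and $x^1$. For each clause it has one further vertex, adjacent to $x^\beta$ for each literal $x=\beta$ of the clause.

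**Lemma 5.** From a stable machine of control size $\sigma$, one can compute in polynomial time a graph $G$ of diameter at most $6$ and an integer $g$ such that:

(i) if the defender wins the machine game then $\gamma_m^\infty(G)\le g$, and otherwise $\Gamma_m^\infty(G)>g$;

(ii) deleting $O(\sigma)$ vertices from $G$ leaves the memory graph.

*Proof.* By inserting jumps, assume that no line is its own successor and that $\ell_0$ is a jump.

**States and options.** Let $Q$ consist of the lines, together with two extra states $\ell^1,\ell^2$ for each set line $\ell$. These represent the moments just before and just after the bit changes. Each state has *options*, which are subsets of $Q$.

- An attacker line has the options $\{\ell'\}$ and $\{\ell''\}$.
- A defender line has the option $\{\ell',\ell''\}$.
- An assert line has the option $\{\ell'\}$.
- For a set line, the states $\ell,\ell^1,\ell^2$ have the options $\{\ell^1\},\{\ell^2\},\{\ell'\}$, respectively.
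- Every state other than $\ell_0$ also has the *restart* option $\{\ell_0\}$.

No option of a state $q$ contains $q$.

**The request system.** The graph $H$ has the following cells and edges.

- The *control cell* is $Z=Q\times\{0,1\}$. Join $(q,0)$ to $(q,1)$. Join $(q,i)$ to $(q',i)$ whenever $q'$ lies in an option of $q$.
- The *port cell* $\Pi$ is a star with centre $p_*$ and one leaf $p_{\tau,\beta}$ for each type $\tau$ and each $\beta\in\{0,1\}$.
- Each bit $x$ has a cell $\{x^0,x^1\}$. If $x$ has type $\tau$, the only neighbour of $x^\beta$ in $H$ is $p_{\tau,\beta}$.

Define $\pi:Q\to\Pi$ by $\pi(\ell)=p_*$ for every line $\ell$. If $\ell$ performs $\mathrm{set}(\tau,\beta)$, put $\pi(\ell^1)=p_{\tau,\beta}$ and $\pi(\ell^2)=p_{\tau,1-\beta}$.

There are two kinds of constraints.

- For each $p\in\Pi$, take $\{p\}\cup\{(q,i):\pi(q)\ne p\}$.
- For each clause, with label $\lambda$ say, take the vertices of its literals together with all $(q,i)$ such that $q$ is not an $\mathrm{assert}(\lambda)$ line.

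The first kind forces the port guard onto $\pi(q)$ when the control guard is on $(q,i)$. Positions therefore correspond exactly to triples $(q,i,\alpha)$, where $\alpha$ is an assignment that passes the assertion at $q$, if there is one.

For each $(q,i)\in Z$ and each option $T$ of $q$, there is a request
$$K(q,i,T)=\big(Z\setminus N_H[(q,i)]\big)\cup\big(T\times\{i\}\big).$$
It contains every vertex of $Z$ that differs from $(q,i)$ in both coordinates.

*Claim.* Let $q'$ lie in an option of $q$, and let $(q,i,\alpha)$ and $(q',i,\alpha')$ be positions. If $(q,q')=(\ell^1,\ell^2)$ for a line performing $\mathrm{set}(\tau,\beta)$, there is a move between them exactly when $\alpha'$ arises from $\alpha$ by changing one bit of type $\tau$ from $1-\beta$ to $\beta$. In all other cases there is a move exactly when $\alpha'=\alpha$.

To prove this, note that $H$ has no edges leaving $Z$, so the control guard moves independently of the others. Suppose that a bit $x$ of type $\tau'$ changes to $\beta'$. A guard must enter $x^{\beta'}$ from $p_{\tau',\beta'}$, and the guard on $x^{1-\beta'}$ must leave to $p_{\tau',1-\beta'}$. Hence $\pi(q)=p_{\tau',\beta'}$ and $\pi(q')=p_{\tau',1-\beta'}$. There is only one port guard, so at most one bit changes.

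Outside the case $(\ell^1,\ell^2)$, one of $\pi(q),\pi(q')$ is $p_*$. So no bit changes, and the port guard can make its move inside the star.

In the case $(\ell^1,\ell^2)$, the vertex $p_{\tau,1-\beta}$ must receive a guard. Since $p_*$ is empty, this guard comes from some $x^{1-\beta}$ with $x$ of type $\tau$. That vertex cannot be refilled, because its only neighbour was empty. So $x$ changes to $\beta$. Conversely, the moves $p_{\tau,\beta}\to x^\beta$ and $x^{1-\beta}\to p_{\tau,1-\beta}$ realise any such change. This proves the claim.

**Suppose the attacker wins the machine game.** At a position $(q,i,\alpha)$, the request $K(q,i,T)$ forces the control guard into $T\times\{i\}$. She first uses the restart option, if necessary, to reach $\ell_0$. By stability she has a winning strategy for the assignment now present. She follows it by requesting the corresponding options. By the claim, the defender's replies follow the rules of the machine, so he eventually has no reply.

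**Suppose the defender wins the machine game.** Let $W$ be the set of pairs $(q,\alpha)$ from which he wins it. Each such pair gives positions $(q,0,\alpha)$ and $(q,1,\alpha)$. By stability, $W$ contains $(\ell_0,\alpha)$ for every $\alpha$. So from any pair in $W$ he can follow any option, including the restart, and stay in $W$.

Let the current position be $(u,j,\alpha)$ with $(u,\alpha)\in W$, and let $K(q,i,T)$ be requested.

- If $u\ne q$, he moves to, or stays at, $(u,1-i,\alpha)$. Its control vertex differs from $(q,i)$ in both coordinates.
- If $u=q$, he uses the claim to move to some $(q',j,\alpha')$ with $q'\in T$ and $(q',\alpha')\in W$. If $j=i$, its control vertex lies in $T\times\{i\}$. If $j\ne i$, it differs from $(q,i)$ in both coordinates.

In both cases the request is met, so he wins the request game.

Lemma 4 now gives (i). For (ii), delete $Z$ and $\Pi$ with their four check vertices, the vertices of the $|\Pi|$ constraints of the first kind, the hub with its leaves, and all gadgets. Each state has at most three options, so these are $O(\sigma)$ vertices. What remains is the memory graph. ∎

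## 4. Programming a bit machine

We use program fragments without attacker choices. Such a fragment *implements* an operation if:

- it has no infinite run;
- the defender can get through it exactly when the operation is legal;
- every run that gets through has the effect of the operation.

The first condition prevents the defender from winning by stalling.

From now on, every bit $x$ of type $\tau$ has two unit clauses $x=0$ and $x=1$, labelled $(\tau,0)$ and $(\tau,1)$.

**Filling.** In $\mathrm{Fill}(\tau,\beta)$, the defender either performs $\mathrm{set}(\tau,\beta)$ and repeats, or asserts the label $(\tau,\beta)$ and exits. From any assignment, this implements setting all bits of type $\tau$ to $\beta$.

**Registers.** A register of capacity $R$ is a type with $R$ bits that occur only in their unit clauses. Its value is the number of its bits equal to $1$. Increment and decrement are $\mathrm{set}(\tau,1)$ and $\mathrm{set}(\tau,0)$.

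To test for zero, the defender chooses between two branches. One asserts $(\tau,0)$. The other decrements and then increments. He survives only the correct branch.

So the usual counter routines [13] are available: copying, comparison, addition, subtraction, division with remainder, and bounded loops. Each needs $O(1)$ lines and scratch registers, and no values larger than its operands and results.

**The Turing machine.** Fix a language $L\in\mathrm E$. By [5], it is accepted by an alternating linear-space machine. Add a clock and encode the tape symbols and end markers by binary blocks. This gives an integer $C$ and an alternating machine $\mathbb A$ with one binary tape, with the following properties.

A word $\omega$ of length $\nu\ge1$ is encoded in polynomial time as an initial tape of length $C\nu$. Started at the first cell, $\mathbb A$ never leaves this tape, halts on every branch, and accepts exactly when $\omega\in L$. Constants below may depend on $L$.

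Let $m,\kappa\ge1$ satisfy $m\kappa\ge C\nu$, and put $U=2^\kappa-1$. Pad the initial tape with zeros and cut it into $m$ blocks of $\kappa$ cells. Read the blocks, least significant digit first, as numbers $\omega_0,\dots,\omega_{m-1}\in\{0,\dots,U\}$.

An *array* for these data consists of:

- bits and clauses that represent numbers $M[0],\dots,M[m-1]\in\{0,\dots,U\}$, with $M[j]=\omega_j$ when all these bits are $0$;
- fragments Up and Down that implement increasing and decreasing $M[J]$ by one, where the register $J$ holds a number below $m$.

These operations are legal exactly when the result lies in $\{0,\dots,U\}$. The fragments need only be correct in array states reached from the all-zero state by earlier calls. They may use the constants $m,U$ and $O(1)$ registers of capacity $2(m+U)$.

**Lemma 6.** Suppose an array has at most $\sigma$ types and lines in total. It extends to a stable machine of control size $O(\sigma)$ that the defender wins exactly when $\omega\in L$. The extension adds $O(m+U)$ bits, which occur only in their unit clauses.

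*Proof.* Add $O(1)$ registers of capacity $2(m+U)$, two registers of capacities exactly $m$ and $U$, and a type with no bits.

The program first runs $\mathrm{Fill}(\tau,0)$ for every type $\tau$. It then fills the two special registers with ones, which provides the constants $m$ and $U$. The memory is now independent of the initial assignment, so the machine is stable. The array holds the initial tape.

The program keeps the state of $\mathbb A$ in its line number. When the head is at offset $i$ of block $j$, registers hold $J=j$ and $P=2^i$. Initially $J=0$ and $P=1$. One step is simulated as follows.

1. The defender chooses $V\in\{0,\dots,U\}$ by a bounded loop. Run Down $V$ times, and then Up $U$ times. The first part requires $M[J]\ge V$, and the second requires $M[J]-V\le0$, where $M[J]$ is the value before the step. So he gets through exactly when $V$ equals that value. Afterwards $M[J]=U$.
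2. Compute the scanned symbol $\lfloor V/P\rfloor\bmod2$. The defender chooses the transition in an existential state, and the attacker chooses it in a universal state. Change $V$ by $0$ or $\pm P$ to write the new symbol.
3. Run Down $U-V$ times, so that $M[J]=V$.
4. Move the head by doubling or halving $P$. At a block boundary, instead change $J$ by one and set $P$ to $1$ or $(U+1)/2$.

In an accepting state, the program enters an infinite loop of jumps. In a rejecting state, it performs a set instruction on the empty type. Since $\mathbb A$ halts on every branch, the defender wins exactly when $\mathbb A$ accepts.

The program contains $O(1)$ copies of Up and Down, and $O(\sigma)$ other lines. ∎

Both arrays below have *data bits* of a type $\mathsf D$. The fragment Flip lets the defender choose between $\mathrm{set}(\mathsf D,0)$ and $\mathrm{set}(\mathsf D,1)$. It therefore flips exactly one data bit of his choice.

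## 5. Proof of Theorem 1

**Membership.** We may assume $g\le n=|V(G)|$. There are then at most $4^n$ configurations of size at most $g$, even with multiplicities. Repeatedly discard any configuration from which some attack cannot be answered by a move to a remaining configuration. The survivors are exactly the winning configurations. This takes time $2^{O(n)}$.

**Hardness.** Fix an EXPTIME-complete language $L\in\mathrm E$; one exists by padding. Take $m=C\nu$ and $\kappa=1$, so that $U=1$.

For each $j\in\{0,\dots,m-1\}$, create a data bit $d_j$ and put $M[j]=d_j\oplus\omega_j$. For each $j$ and each $\beta\in\{0,1\}$, also create:

- a *selector* bit $s_{j,\beta}$ of type $\mathsf S_\beta$, with the clause
$$(s_{j,\beta}=0)\vee(d_j=\beta\oplus\omega_j);$$
- $j$ bits of type $\mathsf A$ and $m-j$ bits of type $\mathsf B$, each such bit $x$ having the clause
$$(x=0)\vee(s_{j,\beta}=1).$$

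All these clauses have the label *link*. Between calls, all selectors and all bits of types $\mathsf A,\mathsf B$ are $0$. Define $\mathrm{Check}(\beta)$ as follows.

1. Perform $\mathrm{set}(\mathsf S_\beta,1)$.
2. Perform $\mathrm{set}(\mathsf A,1)$ exactly $J$ times, and $\mathrm{set}(\mathsf B,1)$ exactly $m-J$ times.
3. Assert *link*.
4. Fill the types $\mathsf S_\beta,\mathsf A,\mathsf B$ with zeros.

At step 3, exactly one selector $s_{j,\beta}$ equals $1$. The assertion requires that all bits chosen in step 2 belong to this selector. Thus $J\le j$ and $m-J\le m-j$, so $j=J$. The assertion also requires $M[j]=\beta$.

Conversely, if $M[J]=\beta$, the defender passes by choosing $s_{J,\beta}$ and its bits. So he gets through $\mathrm{Check}(\beta)$ exactly when $M[J]=\beta$, and the array is then unchanged. Define
$$\mathrm{Up}=\mathrm{Check}(0);\ \mathrm{Flip};\ \mathrm{Check}(1),\qquad
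\mathrm{Down}=\mathrm{Check}(1);\ \mathrm{Flip};\ \mathrm{Check}(0).$$
The two checks force the flipped bit to be $d_J$. So these fragments implement the required operations.

The array has $O(1)$ types and lines, and $O(\nu^2)$ bits and clauses. By Lemmas 5 and 6, we obtain in polynomial time a pair $(G,g)$ such that
$$\omega\in L\ \Rightarrow\ \Gamma_m^\infty(G)\le\gamma_m^\infty(G)\le g,
\qquad
\omega\notin L\ \Rightarrow\ g<\Gamma_m^\infty(G)\le\gamma_m^\infty(G).$$
The graph $G$ has diameter at most $6$, and deleting a constant number of its vertices leaves the memory graph.

Contracting the 4-cycle of each bit in the memory graph gives the incidence graph of bits and clauses, with no parallel edges. This incidence graph is a forest. So every component of the memory graph is a cactus.

Finally, delete the vertices $x^0,x^1$ of all data bits in two rounds, those of all selectors in two more, and those of all remaining bits in two more. Each round deletes at most one vertex per component. Only isolated vertices remain, so the memory graph has treedepth at most $7$. ∎

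**Remark.** In the spy game [6], the attacks come from a spy who moves at a bounded speed, guards may share vertices, and some guard must end each round within a given distance of the spy. With distance $0$ and speed at least the diameter, this is the game defining $\Gamma_m^\infty$. So the spy game is EXPTIME-complete on undirected graphs of bounded treedepth, for distance $0$ and every fixed speed at least $6$.

## 6. Proof of Theorem 2

### (a) The algorithm

In time $n^{O(k)}$, find a set $D$ such that $D$ and every component of $G-D$ have at most $k$ vertices. Number the vertices of each component.

Consider a tuple of at most three subsets of $V(G)$. The *pattern* of a component records its numbered graph, its edges to $D$, and its intersection with each subset. There are $2^{O(k^2)}$ possible patterns. The *profile* of the tuple records the intersection of each subset with $D$, and the number of components with each pattern.

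There are $n^{2^{O(k^2)}}$ candidate profiles. A candidate is realised exactly when its counts agree with those of $G$ after the subsets are forgotten. In that case we construct a representative by assigning the patterns to matching components. Two tuples with the same profile are related by an automorphism of $G$ that fixes $D$ and permutes components.

List one representative of each profile of triples $(Y,\{u\},Y')$. Keep those with $u\in Y'$ and $Y\to Y'$. The last condition is a bipartite matching test.

Now run the elimination from Section 5 on profiles of single sets. The profile of a representative $X$ is discarded if there is a vertex $v$ for which no kept triple $(Y,\{u\},Y')$ satisfies both of the following:

- $(Y,\{u\})$ has the same profile as $(X,\{v\})$;
- the profile of $Y'$ has not been discarded.

Automorphisms preserve moves. So such a triple exists exactly when the attack on $v$ can be answered from $X$ by a configuration whose profile remains. The surviving profiles are therefore those of the winning configurations, and the least size among them is $\gamma_m^\infty(G)$. The running time is polynomial in $n^{2^{O(k^2)}}$.

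### (b) The lower bound

By the time hierarchy theorem, fix $L\in\mathrm E\setminus\mathrm{DTIME}(2^n)$. Fix an integer $r\ge1$. For an input $\omega$ of length $\nu$, put
$$m=2^{r^2},\qquad \kappa=\lceil C\nu/m\rceil,\qquad U=2^\kappa-1.$$
Arrange the $r^2$ binary digits of an address $j<m$ as a matrix $j(\rho,i)$, where $1\le\rho,i\le r$.

**The array.** Create $2r$ *probe* bits $v_{i,\beta}$, for $1\le i\le r$ and $\beta\in\{0,1\}$. Each has a type of its own.

For each address $j$, create $U$ *items*. An item $e$ has a data bit $d_e$, a selector bit $s_e$ of type $\mathsf S$, and a constant $\delta_e\in\{0,1\}$. Exactly $\omega_j$ items of address $j$ have $\delta_e=1$. The *content* of $e$ is $d_e\oplus\delta_e$, and $M[j]$ is the sum of the contents of the items of address $j$.

An item $e$ of address $j$ has the following clauses:

- for each $\beta$, the clause $(s_e=0)\vee(d_e=\beta\oplus\delta_e)$, labelled $\mathit{content}_\beta$;
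- for each $\rho$, the clause $(s_e=0)\vee\bigvee_{i=1}^r\big(v_{i,j(\rho,i)}=1\big)$, labelled $\mathit{row}_\rho$.

Between calls, all probes and selectors are $0$. Define Up as follows.

1. Perform $\mathrm{set}(\mathsf S,1)$.
2. For each pair $(\rho,i)$, set $v_{i,J(\rho,i)}$ to $1$, assert $\mathit{row}_\rho$, and set that probe back to $0$.
3. Assert $\mathit{content}_0$, run Flip, and assert $\mathit{content}_1$.
4. Perform $\mathrm{set}(\mathsf S,0)$.

Step 1 selects a single item $e$, of address $j$ say. During the test for $(\rho,i)$, exactly one probe equals $1$, so the assertion holds exactly when $j(\rho,i)=J(\rho,i)$. Thus step 2 succeeds exactly when $j=J$. Step 3 succeeds exactly when $e$ has content $0$ and the flipped bit is $d_e$.

So Up implements increasing $M[J]$ by one. For Down, exchange the two assertions in step 3.

Step 2 needs only $O(r)$ lines. Load the constant $r$ by $r$ increments, and run a double loop with $\rho$ and $i$ in registers. Obtain the successive digits by halving a copy of $J$. The loop body has three consecutive case distinctions on register values: one sets the probe, one makes the assertion, and one resets the probe. Each has at most $2r$ cases and is a chain of $O(r)$ decrements and zero tests on scratch copies.

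**The graph.** The array has $O(r)$ types and lines. Lemmas 5 and 6 give $(G,g)$ with $\gamma_m^\infty(G)\le g$ exactly when $\omega\in L$.

In the memory graph, a bit together with its two unit clauses occupies six vertices. Delete the $O(r)$ vertices given by Lemma 5(ii) and the $12r$ vertices belonging to the probes. Each remaining component is either a register bit, with $6$ vertices, or an item, with $r+14$ vertices. So $G$ has vertex integrity at most $c_1r$, where $c_1$ is independent of $r$ and $\omega$.

For fixed $r$, the graph has $O(2^{C\nu/m})$ vertices. It is constructed in time $\nu^{O(1)}2^{c_2C\nu/m}$, where $c_2$ is also independent of $r$ and $\omega$.

**Conclusion.** Suppose that the problem is solvable in time $O(n^t)$ on graphs of vertex integrity at most $k$. Take $r=\lfloor k/c_1\rfloor$. Then $L$ is decidable in time
$$\nu^{O(1)}\,2^{\max(t,c_2)\,C\nu/m}.$$
Since $L\notin\mathrm{DTIME}(2^n)$, we must have $\max(t,c_2)\ge m/C$. For large $k$ we have $m/C>c_2$, and therefore
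$$t\ \ge\ 2^{\lfloor k/c_1\rfloor^2}/C\ >\ 2^{\varepsilon k^2},\qquad\text{where }\varepsilon=\frac1{2c_1^2}.$$
Replacing Turing machines by any polynomially equivalent model changes $t$ only by a constant factor. ∎

## 7. What remains open

The constant $d$ in Theorem 1 depends on a fixed alternating machine, and I have not tried to minimise it. The case of treewidth $2$, also raised in [3], remains open. The reduction does not address the model in which only one guard moves, or Eternal Vertex Cover.

## References

1. A. Adachi, S. Iwata, T. Kasai. Some combinatorial game problems require Ω(nᵏ) time. *J. ACM* 31 (1984).
2. S. Bard, C. Duffy, M. Edwards, G. MacGillivray, F. Yang. Eternal domination in split graphs. *J. Combin. Math. Combin. Comput.* 101 (2017).
3. V. Blažej, J. M. Křišťan, T. Valla. On the m-eternal domination number of cactus graphs. arXiv:1907.07910 (2019).
4. V. Blažej, J. M. Křišťan, T. Valla. Computing m-eternal domination number of cactus graphs in linear time. arXiv:2301.05155 (2023).
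5. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. *J. ACM* 28 (1981).
6. N. Cohen, N. A. Martins, F. Mc Inerney, N. Nisse, S. Pérennes, R. Sampaio. Spy-game on graphs: complexity and simple topologies. *Theoret. Comput. Sci.* 725 (2018).
7. T. Gima, T. Ito, Y. Kobayashi, Y. Otachi. Algorithmic meta-theorems for combinatorial reconfiguration revisited. ESA 2022; arXiv:2207.01024.
8. W. Goddard, S. M. Hedetniemi, S. T. Hedetniemi. Eternal security in graphs. *J. Combin. Math. Combin. Comput.* 52 (2005).
9. J. Hartmanis, R. E. Stearns. On the computational complexity of algorithms. *Trans. Amer. Math. Soc.* 117 (1965).
10. W. F. Klostermeyer, G. MacGillivray. Eternal dominating sets in graphs. *J. Combin. Math. Combin. Comput.* 68 (2009).
11. W. F. Klostermeyer, C. M. Mynhardt. Protecting a graph with mobile guards. *Appl. Anal. Discrete Math.* 10 (2016); arXiv:1407.5228.
12. M. Lampis, V. Mitsou. Fine-grained meta-theorems for vertex integrity. arXiv:2109.10333 (2021).
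13. M. Minsky. *Computation: Finite and Infinite Machines.* Prentice-Hall, 1967.
14. N. Misra, S. Ordyniak, G. Paesani, M. Rychlicki. Structural parameterizations for eternal vertex cover. arXiv:2609.17891 (2026).
15. A. Rai, S. Rana. m-Eternal dominating set problem on subclasses of chordal graphs. arXiv:2602.02135 (2026).
16. M. Rinemberg, F. J. Soulignac. The eternal dominating set problem for interval graphs. *Inform. Process. Lett.* 146 (2019).
17. R. Šámal, T. Valla. The guarding game is E-complete. *Theoret. Comput. Sci.* 521 (2014).
18. V. Virgile. *Mobile Guards' Strategies for Graph Surveillance and Protection.* PhD thesis, University of Victoria, 2024.
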